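\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\diam}{diam}
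\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[The most uncertain discrete Cantor sets]{The most uncertain discrete Cantor sets: arbitrary digits, arbitrary dimension, and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the fractal uncertainty principle for discrete Cantor sets holds with the largest possible exponent, for every expanding integer matrix and all integer alphabets of equal size. This happens exactly when some iterate of the alphabets is a distributed spectral pair in the sense of Lai and Shi. Iteration cannot be avoided, even for ordinary digits in the plane. For alphabets in $\{0,\dots,M-1\}$ we list the extremal pairs, for every $M$, in terms of spectral pairs. We also show that the limiting Cantor sets on the line never attain the largest exponent in the continuous setting, which answers a question of Lai and Shi.
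\end{abstract}

\maketitle

\section{Introduction}

A {\bf fractal uncertainty principle} (FUP) bounds how much of a function and of its Fourier transform can lie near fractal sets. Such bounds lead to spectral gaps in quantum chaos; see the survey \cite{Dya}. This paper concerns the discrete model of Dyatlov and Jin \cite{DJ17}, and the alphabets for which the bound is as strong as it can be.

Let $R$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$, and put $S=R^{T}$ and $N=|\det R|$. Let $\A,\B\subset\Z^d$ be finite, with
$$
|\A|=|\B|=n\ge2,\qquad \delta=\frac{\log n}{\log N}.
$$
The {\bf values} of words $\ba=a_1\cdots a_k\in\A^k$ and $\bb=b_1\cdots b_k\in\B^k$ are
$$
[\ba]=\sum_{j=1}^kR^{j-1}a_j,\qquad [\bb]=\sum_{j=1}^kS^{j-1}b_j .
$$
The sets of these values are the discrete Cantor sets $\A_k$ and $\B_k$. We write $e(t)=e^{-2\pi it}$ and
$$
T_k=n^{-k/2}\Big(e\big(\langle R^{-k}[\ba],[\bb]\rangle\big)\Big)_{\ba\in\A^k,\ \bb\in\B^k}.
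$$
If the digits of $\A$ are distinct modulo $R\Z^d$ and those of $\B$ are distinct modulo $S\Z^d$, then $(n/N)^{k/2}T_k$ is the submatrix ${\bf 1}_{\A_k}{\mathcal F}_{R^k}{\bf 1}_{\B_k}$ of the unitary Fourier matrix of $\Z^d/R^k\Z^d$. In general it is this submatrix with some rows and columns repeated. The {\bf uncertain exponent} $\beta(R,\A,\B)$ is the supremum of all $\gamma$ such that
$$
(n/N)^{k/2}\,\|T_k\|\lesssim N^{-k\gamma},
$$
where $\|\cdot\|$ is the $\ell^2\to\ell^2$ norm.

For $d=1$, $R=M$ and proper subsets $\A,\B$ of $\{0,\dots,M-1\}$, Dyatlov and Jin \cite{DJ17} proved that $\beta>\max(0,\frac12-\delta)$. For diagonal $R$ and ordinary digits in higher dimensions, the alphabets with $\beta>0$ have been determined by Cohen \cite{Coh}, Jin, Zhang and Zhang \cite{JZZ}, and Li and Zhang \cite{LZ}. We study the other end of the range.

\subsection{The most uncertain exponent}
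The columns of $T_k$ are unit vectors. Therefore
$$
\beta(R,\A,\B)\le\frac{1-\delta}2,
$$
with equality if and only if $\|T_k\|$ grows subexponentially. In that case we call $(\A,\B)$ {\bf most uncertain}. The basic examples are the {\bf spectral pairs}, for which $T_1$ is unitary. Dyatlov and Jin observed this and gave a necessary condition on the line \cite[Proposition 3.16]{DJ17}. Lai and Shi then found a necessary and sufficient one. Put $\widehat{\nu_\A}(\xi)=\frac1{|\A|}\sum_{a\in\A}e(\langle a,\xi\rangle)$.

\begin{theorem}[Lai--Shi \cite{LS}]\label{thm-LS}
Let $d=1$, $R=M$ and $\A,\B\subset\{0,\dots,M-1\}$. Then $(\A,\B)$ is most uncertain if and only if
\begin{equation}\label{eq-LS}
\widehat{\nu_\A}\Big(\frac{b_1-b_1'}{M}\Big)\,\widehat{\nu_\A}\Big(\frac{b_1-b_1'}{M^2}+\frac{b_2-b_2'}{M}\Big)=0
\end{equation}
for all $b_1,b_1',b_2,b_2'\in\B$ with $b_1\neq b_1'$.
\end{theorem}

They call a pair satisfying \eqref{eq-LS} a {\bf distributed spectral pair}. Their proof of necessity depends on the range of the digits, and they suggest that similar results should hold in higher dimensions. They also classify these pairs when $M$ is $p^k$, $pq$ or $p^2q$. They conjectured that such a pair is always spectral in $\Z_M$ or in $\Z_{M^2}$, and later found a counterexample with $M=24$.

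\subsection{Main results}
Let $\mu=\mu(R,\A)$ be the law of $\sum_{j\ge1}R^{-j}a_j$, where the $a_j$ are independent and uniform on $\A$. Set
$$
\Pi_k(\xi)=\prod_{j=1}^k\widehat{\nu_\A}(S^{-j}\xi),\qquad\text{so that}\qquad \widehat\mu(\xi)=\lim_{k\to\infty}\Pi_k(\xi).
$$

\begin{definition}
The {\bf depth} of $(\A,\B)$ with respect to $R$ is the least $J\ge1$ such that
$$
\Pi_J([\bb]-[\bb'])=0\quad\text{for all }\bb,\bb'\in\B^J\text{ with }b_1\ne b_1'.
$$
It is infinite if there is no such $J$.
\end{definition}

Depth one means a spectral pair, and depth at most two is condition \eqref{eq-LS}. In every dimension we call pairs of depth at most two distributed spectral pairs. Our main theorem places no restriction on the dimension, the matrix or the position of the digits.

\begin{theorem}\label{thm-main}
Let $R$ be an expanding integer matrix and let $\A,\B\subset\Z^d$ with $|\A|=|\B|=n\geq 2$. The following are equivalent.
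\begin{enumerate}
\item $\beta(R,\A,\B)=\frac{1-\delta}2$.
\item $\widehat\mu([\bb]-[\bb'])=0$ for all $k\ge1$ and all distinct $\bb,\bb'\in\B^k$.
\item $(\A,\B)$ has finite depth.
\item For some $L\ge1$, $|\A_L|=|\B_L|=n^L$ and $(\A_L,\B_L)$ is a distributed spectral pair with respect to $R^L$.
\end{enumerate}
If these hold and the depth is $J$, there is a rational number $s\ge1$ such that, for every $k\ge\max(1,J-1)$, all nonzero singular values of $T_k$ equal $\sqrt s$. If moreover $d=1$, then
\begin{equation}\label{eq-depth}
J\le1+\lfloor\log_2\diam\A\rfloor+\lfloor\log_2\diam\B\rfloor .
\end{equation}
\end{theorem}

Condition \eqref{eq-LS} itself is no longer necessary once the digits leave $\{0,\dots,M-1\}$, or once $d\ge2$. In the two examples below we write $x_j=S^{-j}([\bb]-[\bb'])$ modulo $\Z^d$. This depends only on the first $j$ letters.

\begin{example}\label{ex-line}
Let $R=6$, $\A=\{0,2^{J-1}\}$ and $\B=\{0,3^J\}$. The digits of each alphabet are distinct modulo $6$. If $b_1\ne b_1'$, then $2^{J-1}x_j$ is an integer for $j<J$ and lies in $\frac12+\Z$ for $j=J$. So the depth is exactly $J$. In the same way, $R=2$, $\A=\{0,2^i\}$, $\B=\{0,2^j\}$ gives equality in \eqref{eq-depth}.
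\end{example}

\begin{example}\label{ex-plane}
Let $R=12I_2$, $\A=\{0,9\}^2$ and $\B=\{(0,0),(8,0),(2,8),(10,8)\}$. Both alphabets lie in $\{0,\dots,11\}^2$. Here $\widehat{\nu_\A}(x)=0$ exactly when a coordinate of $9x$ lies in $\frac12+\Z$. Write $b_j-b_j'=\epsilon_j(8,0)+\eta_j(2,8)$ with $\epsilon_j,\eta_j\in\{0,\pm1\}$, so that
$$
\tfrac9{12}(b_j-b_j')=(6\epsilon_j+\tfrac32\eta_j,\ 6\eta_j).
$$
Let $b_1\neq b_1'$. If $\eta_1\ne0$, then $x_1$ is a zero of $\widehat{\nu_\A}$. If $\eta_1=\eta_2=0$, then $x_2$ is a zero. If $\eta_1=0$ and $\eta_2\ne0$, then $9x_1$ and $9x_2$ are integer vectors, and the second coordinate of $9x_3$ lies in $\frac12+\Z$. The pair is therefore most uncertain, of depth exactly three.
\end{example}

In the setting of Theorem \ref{thm-LS} we can replace the criterion by a list, valid for every $M$. We allow a pair of singletons as a spectral pair, and $\oplus$ denotes a sum with unique representations.

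\begin{theorem}\label{thm-class}
Let $\A,\B\subset\{0,\dots,M-1\}$ with $|\A|=|\B|\ge2$, translated so that $\min\A=\min\B=0$. Then $(\A,\B)$ is most uncertain if and only if one of the following holds.
\begin{enumerate}
\item $(\A,\B)$ is a spectral pair in $\Z_M$.
\item $M=2uvm$ for positive integers $u,v,m$ with $\gcd(2u,v)=1$ and $u<v<2u$, and, up to interchanging $\A$ and $\B$,
$$
\A=v\big(P\oplus\{0,vm\}\big),\qquad \B=2u\big(Q\oplus\{0,um\}\big),
$$
where $(P,Q)$ is a spectral pair in $\Z_m$ with $P\subset[0,(2u-v)m)$ and $Q\subset[0,(v-u)m)$.
\end{enumerate}
For all $k\geq1$, $\|T_k\|=1$ in case (1) and $\|T_k\|=\sqrt2$ in case (2).
\end{theorem}

Taking $(u,v)=(2,3)$, the choice $m=1$ gives the pair $\{0,9\},\{0,8\}$ in base $12$ from \cite{LS}. The choice $m=2$, $P=Q=\{0,1\}$ gives their counterexample in base $24$.

\begin{corollary}\label{cor-class}
Consider alphabets $\A,\B\subset\{0,\dots,M-1\}$ of equal size at least two.
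\begin{enumerate}
\item If $\A=\B$, or if $|\A|$ is odd, then $(\A,\B)$ is most uncertain if and only if it is a spectral pair in $\Z_M$.
\item A most uncertain pair that is not spectral exists if and only if $M$ is even and $M/2$ has two divisors $d_1<d_2<2d_1$.
\item If $(\A,\B)$ is most uncertain, then $\mu(M,\A)$ and $\mu(M,\B)$ are spectral measures; that is, their $L^2$ spaces have orthonormal bases of exponentials.
\end{enumerate}
\end{corollary}

The case $\A=\B$ is the original setting of \cite{DJ17}, so the sufficient condition found there is also necessary. By a theorem of Maier and Tenenbaum \cite{MT}, the divisor condition in (2) holds for almost all even $M$.

\subsection{Overview of the paper}
Theorem \ref{thm-main} is proved in Section \ref{sec-proof}. The implication (1)$\Rightarrow$(2) adapts the counting argument of \cite{DJ17,LS}. The main step is (2)$\Rightarrow$(3). Condition (2) gives one vanishing factor for each pair of words, and we must bound how late that factor can occur.

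The closest precedent for this step concerns self-affine tiles, which correspond to the case where $\A$ is a complete residue system. Li and Rao \cite{LR} on the line, and An and He \cite{AH} in all dimensions, proved that some iterate of a tile digit set has a skew-product form. Our argument treats general $\A$ by using the symmetry between the two alphabets, and it borrows three ideas. The first is a positive definite weight, as in the theory of weak tiling \cite{LM,KMMS}. The second is the use of invariant zero sets of entire functions, as in \cite{CHR}. The third is the choice of a word with a maximal set of neighbours, as in the study of separation conditions \cite{Sch,Zer}.

Section \ref{sec-class} proves Theorem \ref{thm-class} and Corollary \ref{cor-class}, and recovers Theorem \ref{thm-LS} on the way. In Section \ref{sec-disc} we discuss the limits of these results. We also apply Theorem \ref{thm-main} to digits outside $\{0,\dots,M-1\}$ to answer \cite[Question 1]{LS}, on the continuous FUP, in the negative.

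\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Translating an alphabet multiplies $T_k$ by a diagonal unitary matrix and affects none of the statements. So we assume $0\in\A\cap\B$. The sets $\B_k$ then increase, and we put $\Lambda=\bigcup_k\B_k$.

Since $\widehat{\nu_\A}$ is $\Z^d$-periodic, for $z\in\Z^d$ we have
\begin{equation}\label{eq-cocycle}
\begin{aligned}
\Pi_{k+l}(\xi+S^kz)&=\Pi_k(\xi)\,\Pi_l(S^{-k}\xi+z),\\
\widehat\mu(\xi+S^kz)&=\Pi_k(\xi)\,\widehat\mu(S^{-k}\xi+z).
\end{aligned}
\end{equation}
The functions $\Pi_k$ and $\widehat\mu$ are entire, and $|\widehat\mu|\le|\Pi_k|\le1$ on $\R^d$. Also, $\widehat\mu$ vanishes at a point only if one of its factors does.

The {\bf dual} triple $(S,\B,\A)$ has the transposed matrices $T_k^T$. Objects attached to it carry a tilde; for instance $\widetilde\Pi_k(\eta)=\prod_{j=1}^k\widehat{\nu_\B}(R^{-j}\eta)$. The Gram matrices $G_k=T_k^*T_k$ and $H_k=T_kT_k^*$ have entries
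$$
G_k(\bb',\bb)=\Pi_k([\bb]-[\bb']),\qquad H_k(\ba,\ba')=\widetilde\Pi_k([\ba]-[\ba']).
$$

\subsection{Equivalence of (1) and (2)}

\begin{proposition}\label{prop-dich}
If (2) fails, then $\limsup_k\|T_k\|^{1/k}>1$. If (2) holds, then $\sup_k\|T_k\|<\infty$.
\end{proposition}

\begin{proof}
Suppose that $\bb\ne\bb'$ in $\B^p$ and that $\xi=[\bb]-[\bb']$ satisfies $|\widehat\mu(\xi)|=2\varepsilon>0$. Choose $L_0$ so that
$$
|\widehat\mu(\xi+\eta)|\ge\varepsilon\quad\text{whenever }\eta\in\R^d,\ |\eta|\le|\xi|\sum_{j>L_0}\|S^{-pj}\|,
$$
and fix an integer $L\ge2\varepsilon^{-2}$. For $q\ge1$ let $k=p(L+L_0)q$. Let $\bc'\in\B^k$ consist of $k/p$ copies of $\bb'$, numbered from $0$. For $1\le i\le q$ choose
$$
t_i\in(i-1)(L+L_0)+\{0,\dots,L-1\},
$$
and let $\bc$ be obtained from $\bc'$ by replacing the copies numbered $t_1,\dots,t_q$ with $\bb$. This gives $L^q$ different words $\bc$. With $t_{q+1}=k/p$, \eqref{eq-cocycle} yields
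$$
G_k(\bc',\bc)=\prod_{i=1}^q\Pi_{p(t_{i+1}-t_i)}\Big(\xi+\sum_{l<i}S^{-p(t_i-t_l)}\xi\Big).
$$
As $t_i-t_{i-1}>L_0$, each factor has modulus at least $\varepsilon$. The norm of the row $\bc'$ gives $\|G_k\|^2\ge L^q\varepsilon^{2q}\ge2^q$. This proves the first claim.

Now assume (2). Let $\ba$ be uniform on $\A^k$, and let $X$ be independent of $\ba$ with law $\mu$. Then $Y=R^{-k}([\ba]+X)$ has law $\mu$, so the random variables $e(\langle Y,[\bb]\rangle)$, $\bb\in\B^k$, are orthonormal. For $f\in\C^{\A^k}$ and $\eta\in\R^d$, Bessel's inequality applied to $f(\ba)e(-\langle X,\eta\rangle)$ gives
$$
\sum_{\bb\in\B^k}|(T_k^Tf)(\bb)|^2\,\big|\widehat\mu(S^{-k}[\bb]-\eta)\big|^2\le\|f\|^2 .
$$
The set $\bigcup_kS^{-k}\B_k$ is bounded. It is therefore covered by finitely many sets $\{x:|\widehat\mu(x-\eta_i)|>\frac12\}$, $1\le i\le m$. Summing over $i$ gives $\|T_k\|^2\le4m$.
\end{proof}

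Thus (1) and (2) are equivalent. Since (1) is unchanged by transposition, (2) holds for a triple if and only if it holds for its dual.

\subsection{Proof that (2) implies (3)}\label{sub-main}
Assume (2). Every lemma of this subsection then applies to the dual triple as well. Define the sets of {\bf surviving differences}
$$
\E_j=\big\{S^{-j}([\bb]-[\bb']):\ \bb,\bb'\in\B^j,\ b_1\ne b_1',\ \Pi_j([\bb]-[\bb'])\ne0\big\}
$$
and $\E=\bigcup_{j\ge1}\E_j$. We must show that some $\E_j$ is empty. The set $\E$ is bounded and symmetric, and \eqref{eq-cocycle} gives three properties.
\begin{itemize}
\item[(E1)] If $\bb\ne\bb'$ in $\B^k$ and $\Pi_k([\bb]-[\bb'])\ne0$, then $S^{-k}([\bb]-[\bb'])\in\E$.
\item[(E2)] If $x\in\E$, $\lambda\in\B_l-\B_l$ and $\Pi_l(x+\lambda)\ne0$, then $S^{-l}(x+\lambda)\in\E$.
\item[(E3)] $\widehat\mu(x+\lambda)=0$ for all $x\in\E$ and $\lambda\in\Lambda-\Lambda$. In particular $0\notin\E$.
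\end{itemize}
For (E1), delete the common prefix of the two words. For (E2) and (E3), append to the words defining $x$ the words defining $\lambda$; for (E3), then apply (2).

\subsubsection{\bf A weight on the surviving differences.}
For $x\in\R^d$ let $D_x$ be the diagonal unitary matrix with entries $e(\langle R^{-k}[\ba],x\rangle)$, $\ba\in\A^k$. Put
$$
s_k=n^{-k}\|G_k\|_{\HS}^2=n^{-k}\|H_k\|_{\HS}^2,
$$
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem-weight}
The sequence $s_k$ increases to a finite limit $s\ge1$, and $s_k=s$ if $\E_j=\emptyset$ for all $j>k$. Moreover:
\begin{enumerate}
\item[(a)] $\|T_k^*D_xT_k\|_{\HS}^2=o(n^k)$ for every $x\in\E$;
\item[(b)] there is a positive measure $w$ on $\{0\}\cup\E$ with $w(\{0\})=1$, $\widehat w(0)=s$, and $\widehat w=0$ on $\widetilde\E$;
\item[(c)] $\|T_k\|^2\le s$ for all $k$.
\end{enumerate}
\end{lemma}

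\begin{proof}
Let $w_k$ be the measure that, for each $(\bb,\bb')\in\B^k\times\B^k$, puts mass $n^{-k}|\Pi_k([\bb]-[\bb'])|^2$ at the point $S^{-k}([\bb]-[\bb'])$. Its total mass is $s_k$. The pairs with $b_1=b_1'$ contribute exactly $w_{k-1}$, where $w_0$ is the unit mass at $0$. So $w_k-w_{k-1}$ is a positive measure whose atoms are exactly the points of $\E_k$. Also
$$
s_k\le\|G_k\|\,n^{-k}\tr G_k=\|G_k\|,
$$
which is bounded by Proposition \ref{prop-dich}. Hence $w_k$ increases to a measure $w$ of finite mass $s=\lim s_k$, and $w(\{0\})=1$. This also proves the first assertion. The dual measures $\widetilde w_k$ have the same masses $s_k$.

For $x\in\R^d$ put
$$
h_k(x)=n^{-k}\|T_k^*D_xT_k\|_{\HS}^2=n^{-k}\sum_{\bb,\bb'\in\B^k}|\Pi_k(x+[\bb]-[\bb'])|^2 .
$$
Splitting words after the $l$th letter and using \eqref{eq-cocycle}, we get $s_{l+k}=\int h_k\,dw_l$. Since $h_k(0)=s_k$, this becomes
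$$
s_{l+k}-s_k=\int_\E h_k\,dw_l .
$$
Given $x\in\E$, fix $l$ with $w_l(\{x\})>0$ and let $k\to\infty$. Then $h_k(x)\to0$, which is (a).

We can also write
$$
h_k(x)=n^{-k}\tr(D_x^*H_kD_xH_k)=\int e(\langle y,x\rangle)\,d\widetilde w_k(y).
$$
So the Fourier transform of $\widetilde w$ vanishes on $\E$. The dual of this statement is (b).

Finally, the $(\ba,\ba')$ entry of $\int D_xH_kD_x^*\,dw(x)$ is $H_k(\ba,\ba')\,\widehat w(R^{-k}([\ba]-[\ba']))$. By (b) and the dual of (E1),
$$
\int D_xH_kD_x^*\,dw(x)=sI .
$$
The integrand is positive semidefinite and the atom at $0$ contributes $H_k$. This gives (c).
\end{proof}

\subsubsection{\bf A separating word.}
When $d\ge2$ we do not yet know that $\E$ is finite, so we pass to its analytic closure. We use the following standard facts about analytic subsets of $\C^d$; see \cite[\S5]{Chi}.
\begin{itemize}
\item The common zero set of any family of entire functions is analytic.
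\item An analytic set is the locally finite union of its irreducible components, and each irreducible analytic subset lies in one of them.
\item If a product of two entire functions vanishes on an irreducible set, then one of the factors vanishes on it.
\item If $C\subset C'$ are irreducible, then $\dim C\le\dim C'$, with equality only when $C=C'$.
\end{itemize}
Let $\Sigma\subset\C^d$ be the common zero set of all entire functions that vanish on $\E$. Let $\CC$ be the family of irreducible components of $\Sigma$ that meet $\E$. It covers $\E$, and it is finite because $\E$ is bounded.

\begin{lemma}\label{lem-closure}
\begin{enumerate}
\item[(a)] $\Sigma\cap(\Lambda-\Lambda)=\emptyset$. In particular every $C\in\CC$ has dimension less than $d$.
\item[(b)] Let $C\in\CC$, $x\in C\cap\E$ and $\lambda\in\B_l-\B_l$, with $\Pi_l(x+\lambda)\ne0$. Put $\psi(z)=S^{-l}(z+\lambda)$. Then $\psi(C)\subset C'$ for some $C'\in\CC$.
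\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda-\Lambda$. By (E3), the entire function $\widehat\mu(z-\lambda)$ vanishes on $\E$, and it equals $1$ at $z=\lambda$. This proves (a).

For (b), let $F$ be entire and zero on $\E$. By (E2), the product $F(\psi(z))\,\Pi_l(z+\lambda)$ vanishes on $\E$, and hence on $C$. The second factor is nonzero at $x$, so $F\circ\psi$ vanishes on $C$. Thus $\psi(C)\subset\Sigma$. The set $\psi(C)$ is irreducible and contains $\psi(x)\in\E$, so it lies in a member of $\CC$.
\end{proof}

\begin{lemma}\label{lem-word}
There are $p\geq 1$ and $\omega\in\B^p$ such that
$$
\Pi_p(x+[\bb]-[\omega])=0\quad\text{for all }x\in\E\text{ and }\bb\in\B^p .
$$
\end{lemma}

\begin{proof}
For a word $\sigma\in\B^q$, $q\ge1$, let
$$
\NN(\sigma)=\big\{C\in\CC:\ S^{-q}([\bb]-[\sigma])\in C\text{ for some }\bb\in\B^q\big\}.
$$
Replacing $\bb$ by $\bu\bb$ shows that $\NN(\sigma)\subset\NN(\bu\sigma)$ for every word $\bu$. Fix $q$ and $\sigma\in\B^q$ so that $|\NN(\sigma)|$ is as large as possible. Then $\NN(\bu\sigma)=\NN(\sigma)$ for all $\bu$.

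Suppose that $C\in\CC$, $x\in C\cap\E$, $\bb\in\B^q$ and $\Pi_q(x+[\bb]-[\sigma])\ne0$. Put $\psi(z)=S^{-q}(z+[\bb]-[\sigma])$, and let $C'\in\CC$ contain $\psi(C)$. We claim that
\begin{equation}\label{eq-dim}
\dim C'>\dim C .
\end{equation}
If not, then $C'=\psi(C)$. Write $x=S^{-l}([\bu']-[\bu])$ with $\bu,\bu'\in\B^l$. Then
$$
S^{-l-q}([\bu'\bb]-[\bu\sigma])=\psi(x)\in C',
$$
so $C'\in\NN(\bu\sigma)=\NN(\sigma)$. Hence some $\bc\in\B^q$ satisfies
$$
\psi([\bc]-[\bb])=S^{-q}([\bc]-[\sigma])\in\psi(C).
$$
This means that $[\bc]-[\bb]\in C$, contrary to Lemma \ref{lem-closure}(a). So \eqref{eq-dim} holds.

Let $\omega$ consist of $d$ copies of $\sigma$, and let $p=dq$. Suppose that $\Pi_p(x+[\bb]-[\omega])\ne0$ for some $x\in\E$ and $\bb\in\B^p$. By \eqref{eq-cocycle} and (E2), we can apply \eqref{eq-dim} to each of the $d$ blocks in turn. This produces $C_0,\dots,C_d\in\CC$ of strictly increasing dimension, which is impossible since all these dimensions are less than $d$.
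\end{proof}

\subsubsection{\bf A separating trigonometric polynomial.}
We now apply Lemma \ref{lem-word} to the dual triple.

\begin{lemma}\label{lem-Phi}
There are $p\ge1$ and an $S^p\Z^d$-periodic trigonometric polynomial $\Phi$, with frequencies in $\{0\}\cup\widetilde\E$, such that
$$
\Phi=s\ \text{ on }\Lambda,\qquad \Phi=0\ \text{ on }\Sigma+\Lambda .
$$
\end{lemma}

\begin{proof}
Let $\alpha\in\A^p$ be the word given by Lemma \ref{lem-word} for the dual triple, and define
$$
\Phi(\xi)=\sum_{\ba\in\A^p}H_p(\alpha,\ba)\,e\big(\langle R^{-p}([\ba]-[\alpha]),\xi\rangle\big).
$$
This function is $S^p\Z^d$-periodic. The term $\ba=\alpha$ equals $1$. By the dual of (E1), every other nonzero term has its frequency in $\widetilde\E$.

Let $k=l+p$, $\bu,\bu'\in\A^l$ and $\ba\in\A^p$. By \eqref{eq-cocycle},
$$
H_k(\bu'\ba,\bu\alpha)=\widetilde\Pi_l([\bu']-[\bu])\ \widetilde\Pi_p\big(R^{-l}([\bu']-[\bu])+[\ba]-[\alpha]\big).
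$$
If $\bu\ne\bu'$, then either the first factor is zero, or $R^{-l}([\bu']-[\bu])\in\widetilde\E$ and the second factor is zero by the choice of $\alpha$. As $H_k$ is Hermitian, $H_k(\bu\alpha,\bu'\ba)$ equals $H_p(\alpha,\ba)$ if $\bu=\bu'$ and $0$ otherwise. Consequently, for $x\in\R^d$ and $\bb\in\B^k$,
$$
\big|(H_kD_xT_k)(\bu\alpha,\bb)\big|=n^{-k/2}\,|\Phi(x+[\bb])| .
$$
The right side depends only on the first $p$ letters of $\bb$. Fix these letters, with value $\lambda\in\B_p$, and sum over $\bu$ and the remaining letters. We obtain
$$
n^{k-2p}\,|\Phi(x+\lambda)|^2\le\|H_kD_xT_k\|_{\HS}^2\le\|T_k\|^2\,\|T_k^*D_xT_k\|_{\HS}^2 .
$$
For $x\in\E$ the last expression is $o(n^k)$, by Lemma \ref{lem-weight}. So $\Phi(x+\lambda)=0$. By periodicity this holds for all $\lambda\in\Lambda$. Since $\Phi(\cdot+\lambda)$ is entire, it holds for all $x\in\Sigma$.

Finally, Lemma \ref{lem-weight}(b) gives $\int\Phi(\xi+x)\,dw(x)=s$ for every $\xi$. When $\xi\in\Lambda$, only $x=0$ contributes to the integral. Hence $\Phi(\xi)=s$.
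\end{proof}

\subsubsection{\bf Finiteness of the depth.}
Suppose that $\E_j\ne\emptyset$ for some $j>|\CC|$. Truncating the two words that define a point of $\E_j$ gives points $x_i\in\E_i$, $1\le i\le j$, with
$$
x_{i+1}=S^{-1}(x_i+\lambda_i),\qquad\lambda_i\in\B-\B,\qquad\Pi_1(x_i+\lambda_i)\ne0 .
$$
By Lemma \ref{lem-closure}(b), we can choose $C_i\in\CC$ with $x_i\in C_i$ and $S^{-1}(C_i+\lambda_i)\subset C_{i+1}$. Two of these components coincide, say $C_i=C_{i+l}=C$ with $l\ge1$. Then $S^{-l}(C+\lambda)\subset C$ for some $\lambda\in\B_l-\B_l$, and the two sets are equal because they have the same dimension.

The inverse map $z\mapsto S^lz-\lambda$ therefore preserves $C$. Apply it $m$ times to $x_i$, where $lm\ge i+p$ and $p$ is as in Lemma \ref{lem-Phi}. We get a point
$$
z=S^{lm}x_i-[\bb]+[\bb']\in C\subset\Sigma,\qquad\text{with }\bb,\bb'\in\B^{lm}.
$$
Since $S^ix_i\in\Z^d$, we have $S^{lm}x_i\in S^p\Z^d$. Lemma \ref{lem-Phi} now gives
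$$
0=\Phi(z+[\bb])=\Phi([\bb'])=s\ge1,
$$
a contradiction. So $\E_j=\emptyset$ for all $j>|\CC|$, and (3) holds.

\subsection{Completion of the proof}
Assume (3), with depth $J$, and take two distinct words of equal length. Append $J$ zeros to both and delete their common prefix. This does not change the value of $\widehat\mu$ at their difference, and that value now contains a vanishing factor $\Pi_J$. So (3) implies (2). Applying this implication to $(R^L,\A_L,\B_L)$, whose measure is again $\mu$, shows that (4) implies (2).

Conversely, assume (2) and (3), and let $L=J$. Condition (2) and its dual give $|\A_L|=|\B_L|=n^L$. If two words in $\B^{2L}$ differ somewhere in their first $L$ letters, then $\Pi_{2L}$ vanishes at their difference. This is (4). The four conditions are thus equivalent.

Let $k\ge\max(1,J-1)$. By Lemma \ref{lem-weight}, $0\le G_k\le sI$ and $\tr G_k^2=sn^k=s\tr G_k$. So every eigenvalue of $G_k$ is $0$ or $s$, and $s=n^k/\rank G_k$ is rational.

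It remains to prove \eqref{eq-depth}. Let $d=1$ and $R=M$, and put $\ell=\lfloor\log_2\diam\A\rfloor$ and $\ell'=\lfloor\log_2\diam\B\rfloor$. Let $x\in\E$. By (E3), $\widehat{\nu_\A}(x/M^i)=0$ for some $i\ge1$. The reduced denominator $q$ of $x/M^i$ divides a power of $M$. The $q$th cyclotomic polynomial divides $\sum_{a\in\A}z^{a-\min\A}$, so Euler's function satisfies $\varphi(q)\le\diam\A$. If a prime power $r^t$ divides $q$, then $2^{t-1}\le\varphi(q)$, and so $t\le\ell+1$. Hence $q\mid M^{\ell+1}$, and
$$
\E\subset M^{-\ell}\Z,\qquad\text{and dually}\qquad\widetilde\E\subset M^{-\ell'}\Z .
$$
In particular $\Phi$ has period $M^{\ell'}$. A point of $\E_{1+\ell+\ell'}$ would have the form $M^{-\ell-\ell'}(x+\lambda-\lambda')$ with $x\in\E_1$ and $\lambda,\lambda'\in\Lambda$. Then $x+\lambda-\lambda'\in M^{\ell'}\Z$, and $0=\Phi(x+\lambda)=\Phi(\lambda')=s$, which is false. This proves \eqref{eq-depth} and the theorem. \qed

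\section{Classification of distributed spectral pairs in cyclic groups}\label{sec-class}

In this section $d=1$, $R=M$, and $\A,\B\subset\{0,\dots,M-1\}$ both contain $0$. We use repeatedly that
\begin{equation}\label{eq-half}
\widehat{\nu_E}(t)\ne0\quad\text{if }|t|\diam E<\tfrac12,
\end{equation}
because all terms of the sum then lie in an open half-plane.

\begin{lemma}\label{lem-two}
Suppose that $(\A,\B)$ is most uncertain but not spectral. Then $\E_2=\emptyset$ and $\E_1=\{\pm b_0/M\}$ for an integer $b_0$ with $M/2<b_0<M$.
\end{lemma}

\begin{proof}
Every $x\in\E$ satisfies $0<|x|<1$ and $\widehat\mu(x)=0$. By \eqref{eq-half}, $\widehat{\nu_\A}(x/M^j)\ne0$ for $j\ge2$. Therefore $\widehat{\nu_\A}(x/M)=0$. With $c=(M-1)/2$, the function
$$
\operatorname{Re}\big(e(-ct)\,\widehat{\nu_\A}(t)\big)=\frac1n\sum_{a\in\A}\cos\big(2\pi(a-c)t\big)
$$
is strictly decreasing on $[0,1/M]$, since each $|2\pi(a-c)t|$ stays below $\pi$. So $\widehat{\nu_\A}$ has at most one zero in $(0,1/M)$, and $\E$ has at most one positive element.

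The pair is not spectral, so $\E_1\ne\emptyset$. Hence $\E=\E_1=\{\pm b_0/M\}$ with $0<b_0<M$. From $\widehat{\nu_\A}(b_0/M^2)=0$ and \eqref{eq-half} we get $b_0>M/2$. A point of $\E_2$ has the form $(\pm b_0+M(b-b'))/M^2$, and it can equal $\pm b_0/M$ only if $M\mid b_0$. So $\E_2=\emptyset$.
\end{proof}

Together with Theorem \ref{thm-main}, this lemma gives Theorem \ref{thm-LS}.

\begin{proof}[Proof of Theorem \ref{thm-class}]
Suppose that $(\A,\B)$ is most uncertain but not spectral, and let $b_0$ be as in Lemma \ref{lem-two}. An off-diagonal entry $G_1(b',b)$ can be nonzero only if $|b-b'|=b_0$. Since $b_0>M/2$, the pairs $\{b,b+b_0\}\subset\B$ are disjoint. So $G_1$ is block diagonal with nonzero blocks of size at most two, and $\rank T_1\ge n/2$.

On the other hand, $\E_2=\emptyset$ says that $T_1^*D_{b_0/M}T_1=0$. The range of $T_1$ is thus orthogonal to a unitary image of itself, and $\rank T_1\le n/2$. Hence every block has size two and rank one. This means that
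$$
\B=\B'\oplus\{0,b_0\},\qquad|\widehat{\nu_\A}(b_0/M)|=1,
$$
and the second identity says that $b_0\A\subset M\Z$. The same argument for the dual pair gives an integer $a_0$ with $M/2<a_0<M$ and
$$
\A=\A'\oplus\{0,a_0\},\qquad a_0\B\subset M\Z .
$$
In particular
\begin{equation}\label{eq-factor}
\widehat{\nu_\A}(t)=\widehat{\nu_{\A'}}(t)\cdot\frac{1+e(a_0t)}2 .
\end{equation}

Distinct $b,b'\in\B'$ lie in different blocks, so \eqref{eq-factor} vanishes at $t=(b-b')/M$. Its second factor equals $1$ there. Therefore $(\A',\B')$ is a spectral pair in $\Z_M$. The expression \eqref{eq-factor} also vanishes at $t=b_0/M^2$. Its first factor is nonzero there, by \eqref{eq-half} and $\A'\subset[0,M/2)$. As $0<a_0b_0<M^2$, we conclude that
\begin{equation}\label{eq-ab}
2a_0b_0=M^2 .
\end{equation}

Write $b_0/M=u/v$ in lowest terms, so that $a_0/M=v/(2u)$. If $v$ is even, then $a_0/M$ has the odd reduced denominator $u$. After interchanging $\A$ and $\B$ if necessary, we may therefore assume that $v$ is odd. Then $\gcd(2u,v)=1$, and both $v$ and $2u$ divide $M$. Thus
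$$
M=2uvm,\qquad a_0=v^2m,\qquad b_0=2u^2m,
$$
and $M/2<b_0<M$ becomes $u<v<2u$.

The inclusions $b_0\A\subset M\Z$ and $a_0\B\subset M\Z$ give $\A'=vP$ and $\B'=2uQ$ for sets of integers $P,Q$. Since $(vp)(2uq)/M=pq/m$, the pair $(P,Q)$ is spectral in $\Z_m$. The inequalities $\max\A<M$ and $\max\B<M$ are equivalent to $\max P<(2u-v)m$ and $\max Q<(v-u)m$. This is case (2).

Conversely, let $\A,\B$ be as in case (2). Then
$$
\widehat{\nu_\A}(t)=\widehat{\nu_P}(vt)\cdot\frac{1+e(v^2mt)}2,
$$
and every difference of digits of $\B$ has the form $\lambda=2u(q-q'+\epsilon um)$ with $q,q'\in Q$ and $\epsilon\in\{0,\pm1\}$. If $q\ne q'$, then
$$
\widehat{\nu_P}(v\lambda/M)=\widehat{\nu_P}\big((q-q')/m\big)=0 .
$$
If $q=q'$ and $\epsilon=\pm1$, then $v^2m\lambda/M^2=\pm\frac12$, while $v^2m\lambda'/M\in\Z$ for all $\lambda'\in\B-\B$. So $\widehat{\nu_\A}(\lambda/M^2+\lambda'/M)=0$. This verifies \eqref{eq-LS}. In the last case $|\widehat{\nu_\A}(\lambda/M)|=1$, so the pair is not spectral.

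In case (1) the depth is one and $T_1$ is unitary, so $s=1$. In case (2) the depth is two and $\rank T_1=n/2$, so $s=2$. The values of $\|T_k\|$ follow from Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-class}]
(1) In case (2) of Theorem \ref{thm-class}, $|\A|$ is even. If $\A=\B$, the proof above would give $a_0=b_0$, which contradicts \eqref{eq-ab} because $\sqrt2$ is irrational.

(2) In case (2), $u$ and $v$ are divisors of $M/2$ of the required kind. Conversely, dividing $d_1,d_2$ by their greatest common divisor gives coprime $u<v<2u$ with $uv\mid M/2$. If $v$ is even, replace $(u,v)$ by $(v/2,u)$. Then take $P=Q=\{0\}$.

(3) {\L}aba and Wang \cite{LW} proved that $\mu(M,E)$ is a spectral measure whenever $E$ belongs to a spectral pair in $\Z_M$. This settles case (1). In case (2), the two measures are dilates of $\mu(M,P\oplus\{0,vm\})$ and $\mu(M,Q\oplus\{0,um\})$. The set $P\oplus\{0,vm\}$ forms a spectral pair in $\Z_M$ with $2uvQ\oplus\{0,u\}$. Indeed, the factor coming from $\{0,vm\}$ vanishes at $(2uv(q-q')\pm u)/M$, and $\widehat{\nu_P}$ vanishes at $2uv(q-q')/M$ for $q\ne q'$. In the same way, $Q\oplus\{0,um\}$ forms a spectral pair with $2uvP\oplus\{0,v\}$.
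\end{proof}

\section{Discussion and open problems}\label{sec-disc}

\subsection{Discrete settings}
The proof of Proposition \ref{prop-dich} does not use $|\A|=|\B|$, provided $T_k$ is normalized by $|\A|^{-k/2}$. So for $|\B|\le|\A|$, condition (2) still characterizes the pairs for which $\|T_k\|$ grows subexponentially. Finiteness of the depth, however, does require equal sizes.

\begin{example}
Let $M=4$, $\A=\{0,1,2,3\}$ and $\B=\{0,3,7\}$. Then $\mu$ is Lebesgue measure on $[0,1]$, so (2) says that distinct words of equal length have distinct values. The nonzero digit differences are $\pm3,\pm4,\pm7$. A relation $\lambda_1+4\lambda_2+\dots=0$ with $\lambda_1\neq0$ must start with $\lambda_1=\pm4$, say $\lambda_1=4$, which leaves a carry of $1$. From a carry of $1$ the only integer carries are $1$ and $2$, and from $2$ there is none. So no such relation exists, and (2) holds. But the differences $4,3,3,3,\dots$ give $1\in\E_j$ for every $j$.
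\end{example}

Theorem \ref{thm-main} makes the property of being most uncertain decidable in every dimension. For a given $J$, the depth condition is a finite check on sums of roots of unity. So is the vanishing of $\widehat\mu$ at a given integer vector. One can therefore search in parallel for a $J$ as in (3) and for a violation of (2), and exactly one search stops. For $d\ge2$, though, our proof gives no explicit bound on the depth.

\begin{ques}
Is there a bound like \eqref{eq-depth} for $d\ge2$? Is the depth bounded in terms of $d$ alone when $R=MI_d$ and $\A,\B\subset\{0,\dots,M-1\}^d$?
\end{ques}

We also do not give a list like Theorem \ref{thm-class} for unrestricted digits. If $\A$ is a complete residue system modulo $R\Z^d$, then (2) says that $|\B_k|=N^k$ for all $k$. This is the criterion for $\B$ to be the digit set of a self-affine tile \cite{LaW}. Such a list would therefore have to include all tile digit sets.

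\subsection{Continuous settings}
Let $\A,\B\subset\{0,\dots,M-1\}$ with $1<|\A|=|\B|=n<M$. Let $X$ and $Y$ be the supports of $\mu(M,\A)$ and $\mu(M,\B)$, and write $X_h=X+[-h,h]$ and $Y_h=Y+[-h,h]$. Put
$$
{\mathcal F}_hf(x)=\frac1{\sqrt{2\pi h}}\int e^{-ixy/h}f(y)\,dy,\qquad r(h)=\|{\bf 1}_{X_h}{\mathcal F}_h{\bf 1}_{Y_h}\|_{L^2\to L^2}.
$$
Lai and Shi showed that $r(h)\gtrsim h^{(1-\delta)/2}$. They asked whether distributed spectral pairs attain this exponent as $h\to0$ \cite[Question 1]{LS}. They do so along one geometric sequence, but no pair does so for all $h$.

\begin{theorem}\label{thm-cont}
Let $\A,\B$ be as above.
\begin{enumerate}
\item The bound $r(h)\lesssim h^{(1-\delta)/2}$ holds along $h=(2\pi M^k)^{-1}$ if and only if $(\A,\B)$ is a distributed spectral pair.
\item There are $\varepsilon>0$ and a sequence $h\to0$ along which $r(h)\ge h^{(1-\delta)/2-\varepsilon}$.
\end{enumerate}
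\end{theorem}

\begin{proof}
Fix an integer $t\ge1$, and let $T_k^{(t)}$ be the matrix attached to $(M,\A,t\B)$. We claim that
\begin{equation}\label{eq-compare}
r(h)\asymp(n/M)^{k/2}\,\|T_k^{(t)}\|\qquad\text{for }h=(2\pi tM^k)^{-1},
\end{equation}
with constants independent of $k$. (For $t=1$, compare \cite[Proposition 5.8]{DJ18}.) For $\xi,\eta\in[-1,2]$ let
$$
K(\xi,\eta)=n^{-k/2}\Big(e\big(t(a+\xi)(b+\eta)/M^k\big)\Big)_{a\in\A_k,\ b\in\B_k}.
$$
This is $T_k^{(t)}$ multiplied on both sides by diagonal unitary matrices. These matrices are Lipschitz in $(\xi,\eta)$, uniformly in $k$, because $0\le a,b<M^k$.

Let $U,V\subset[-1,2]$ be intervals. Suppose that $g=\sum_ag_a$ and $f=\sum_bf_b$, where the $g_a$ are disjointly supported in the intervals $M^{-k}(a+U)$, and the $f_b$ are disjointly supported in the intervals $M^{-k}(b+V)$. Put ${\mathbf g}(\xi)=(g_a(M^{-k}(a+\xi)))_a$, and define ${\mathbf f}(\eta)$ in the same way. Then
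$$
\int g\,{\mathcal F}_hf=t^{1/2}n^{k/2}M^{-3k/2}\int_U\int_V{\mathbf g}(\xi)^TK(\xi,\eta)\,{\mathbf f}(\eta)\,d\eta\,d\xi,
$$
while $\int_U\|{\mathbf g}\|^2=M^k\|g\|_2^2$ and $\int_V\|{\mathbf f}\|^2=M^k\|f\|_2^2$.

All functions supported in $X_h$ and $Y_h$ have this form with $U=V=[-1,2]$. The Cauchy--Schwarz inequality then gives the upper bound in \eqref{eq-compare}. For the lower bound, fix $\xi_0\in X$ and $\eta_0\in Y$, and let $U,V$ be intervals of radius $\rho<(2\pi t)^{-1}$ about these points. By self-similarity, the disjoint intervals $M^{-k}(a+U)$ lie in $X_h$, and the disjoint intervals $M^{-k}(b+V)$ lie in $Y_h$. If $\rho$ is small enough, depending only on $t$, then
$$
\|K(\xi,\eta)-K(\xi_0,\eta_0)\|\le\tfrac12\|T_k^{(t)}\|\quad\text{on }U\times V .
$$
Take ${\mathbf g},{\mathbf f}$ to be constant unit vectors with ${\mathbf g}^TK(\xi_0,\eta_0){\mathbf f}=\|T_k^{(t)}\|$. This gives the lower bound and proves \eqref{eq-compare}.

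Part (1) follows from \eqref{eq-compare} with $t=1$, Proposition \ref{prop-dich} and Theorem \ref{thm-LS}.

For (2), take distinct $b,b'\in\B$ and let $\mu=\mu(M,\A)$. If $\widehat\mu(t(b-b'))=0$ for every integer $t\ge1$, then the image of $\mu$ under $x\mapsto(b-b')x \bmod 1$ is Lebesgue measure. This is impossible, since $X$ is a null set. So condition (2) of Theorem \ref{thm-main} fails for $(M,\A,t\B)$ for some $t$. By Proposition \ref{prop-dich}, $\|T_k^{(t)}\|$ grows exponentially along a subsequence, and \eqref{eq-compare} completes the proof.
\end{proof}

\end{document}
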